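# Cooling a Lattice on a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the cooling dynamics of a harmonic triangular lattice on a defect-free, short-wavelength periodic background, a model in which a hexatic glass was found by Monte Carlo simulation. We prove that the Metropolis algorithm freezes. For background wavenumber $k$, the correlations of the frozen state are those of an explicit Gaussian field, up to an error $O(\ln k/k)$ that is uniform in distance. At fixed $k$, including the simulated values, a thermal start and a generic finite schedule leave a power law with the exponent of the initial temperature, so the reported exponential decay is not asymptotic. Exponential and stretched exponential decay, with long-range orientational order, do arise in the limit of hot starts, and we find schedules that produce them.

---

Vortex lattices, magnetic bubble arrays and Wigner crystals are soft crystals that sit on a stiff one of much smaller spacing. Dickman and Chudnovsky [1] simulated the simplest such system, a harmonic triangular lattice cooled to zero temperature in a perfect square potential. They found long-range orientational order together with translational correlations that fitted an exponential or a stretched exponential, depending on the schedule and the boundaries. They concluded that a hexatic glass needs no quenched disorder. In this letter we compute the state that their algorithm produces, for every cooling schedule, and determine when this conclusion holds.

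Two sources of positional disorder have been studied at length. Thermal motion gives power-law decay in a two-dimensional solid, and exponential decay once dislocations unbind [2]. Quenched random forces give much faster decay than a power law [3] while affecting orientational order only weakly [4]. Later theories of random pinning predict a slower decay at large distances [5]. A clean background fits neither picture.

To our knowledge, the cooled lattice has been studied only numerically [1,6]. For a random background, Chudnovsky and Dickman [7] interpreted rapidly cooled states as remnants of thermal disorder. The same idea appears for capillary waves frozen into glass [8], and a reduced time is standard in glass phenomenology [9]. Our results make this picture exact. We use the corrector method of periodic homogenization [10], with its variational formula and Einstein relation [11]. Related results treat Langevin particles with mean-field coupling [12] and Metropolis sampling of rough landscapes in fixed dimension [13]. Here the lattice is infinite and the dynamics runs on to zero temperature. For that last stage we adapt an energy-counting argument of Nanda, Newman and Stein [14].

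We consider the infinite triangular lattice with unit neighbour vectors $a_1=(1,0),\dots,a_6$ and displacements $u_x$. Write $(\xi,u)=\sum_x\xi_x\cdot u_x$. As in [1], the elastic energy is

$$U_{latt}=\tfrac12\sum_x\sum_{j=1}^6[a_j\cdot(u_{x+a_j}-u_x)]^2=\tfrac12(u,Ku),\qquad K(q)=4\sum_{j=1}^3(1-\cos q\cdot a_j)\,a_ja_j^{\mathsf T}.\tag{1}$$

The background energy is $S\sum_xW(y_x)$, with $S>0$ and

$$W(y)=\cos y_1\cos y_2=\tfrac12(\cos y_++\cos y_-),\qquad y_\pm=y_1\pm y_2,\qquad y_x=\omega+k(x+u_x).\tag{2}$$

Here $\omega$ is the offset of the background. Let $F=-Ku$ be the elastic force. Moving particle $x$ by $z/k$ changes the energy by

$$\Delta E=S\,\Delta W-F_x\cdot z/k+3|z|^2/k^2,\qquad \Delta W=W(y_x+z)-W(y_x).\tag{3}$$

The correlation functions are

$$g_G(R)=\mathbb E\,e^{iG\cdot(u_R-u_0)},\qquad g_6(R)=\mathbb E\,e^{6i(\theta_R-\theta_0)}.$$

Here $|G|=4\pi/\sqrt3$, and $\theta_x$ is the direction of $a_1+u_{x+a_1}-u_x$ (zero if that vector vanishes).

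We first recall the Gaussian results that serve as a reference. Let $\int_q$ denote the average over the Brillouin zone. A Gaussian state has spectrum $C$ if $(\xi,u)$ has mean zero and variance $\int_q\hat\xi^*C\hat\xi$ whenever $\sum_x\xi_x=0$. In such a state $g_G=e^{-\Phi}$, where

$$\Phi(R)=\int_q(1-\cos q\cdot R)\,G\cdot C(q)G.\tag{4}$$

At small $q$ the transverse and longitudinal eigenvalues of $K$ are $3q^2/4$ and $9q^2/4$. Consider

$$C_0=T_0K^{-1-\beta/2}.\tag{5}$$

For $\beta=0$ this is the free lattice at temperature $T_0$, which we call a thermal start. It has $g_G\asymp R^{-\eta_1T_0}$, with $\eta_1=32\pi/(9\sqrt3)$. For $0<\beta<2$, $\Phi$ grows as $R^\beta$. When (5) is the initial state, we set $u_0=0$ and take $\omega$ uniform and independent of $u$.

The dynamics is the Metropolis algorithm of [1] in continuous time. Each particle attempts moves $z/k$ at the rings of a unit-rate Poisson clock. The law $\nu$ of $z$ has uniform direction and length uniform on $[0,d]$. A move is accepted with probability $\mathcal A(\Delta E/T)$, where $\mathcal A(s)=\min(1,e^{-s})$.

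A schedule consists of finitely many stages, with temperatures $T_j>0$, steps $d_j$ and durations $k^2t_j$. These are followed by relaxation at $T=0$ with a step $d_0\le\pi/\sqrt2$. The runs of [1] at $k\approx40$ have $t_j\approx0.9$ and $d_0\approx2$.

The background will enter through one function. On the torus $(\mathbb R/2\pi\mathbb Z)^2$ let $\rho$ be the probability measure proportional to $e^{-SW/T}$. Put $\alpha(y,z)=\mathcal A(S\Delta W/T)$ and $\mu=\rho(dy)\,\nu(dz)\,\alpha$. For a unit vector $e$, the mobility is

$$M(T,d)=\frac1{2T}\min_{f\ \rm periodic}\int[e\cdot z+f(y+z)-f(y)]^2\,d\mu .\tag{6}$$

By square symmetry it does not depend on $e$. Jensen's inequality in $y$ gives $M\ge e^{-2S/T}d^2/(12T)>0$.

Give stage $j$ the length $M(T_j,d_j)\,t_j$, and lay the stages end to end, *beginning with the last*. This defines the temperature $T(s)$ as a function of a reduced time $s\in[0,\tau]$.

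**Theorem 1.** *Fix $S$ and a schedule. Suppose that in the initial state $u^{in}$ the bond vectors and the phases $y_x \bmod 2\pi$ have a translation-invariant joint law, and that the mean square bond length is bounded independently of $k$. For all sufficiently large $k$:*

*(i) At $T=0$ each particle eventually stays in one well of the background. The displacements converge in mean to a linearly stable equilibrium, the frozen state.*

*(ii) At every time of the $T=0$ stage, and in the frozen state, every finitely supported $\xi$ with $\sum_x\xi_x=0$ satisfies*

$$\mathbb E\,e^{i(\xi,u)}=\exp\Big[-\int_0^\tau T(s)\,\|e^{-sK}\xi\|_2^2\,ds\Big]\;\mathbb E\,e^{i(e^{-\tau K}\xi,\,u^{in})}+O\Big(\frac{\ln k}k\Big).\tag{7}$$

*The error bound depends on $\xi$ only through $\|\xi\|_1=\sum_x|\xi_x|$.*

*Proof.* Constants $c$ are independent of $k$. Consider first one stage with $T>0$, and measure time in units of $k^2$.

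*Step 1: the Einstein relation.* Let $\mathcal Lf(y)=\int\alpha\,[f(y+z)-f(y)]\,d\nu$. This generates a chain on the torus with invariant law $\rho$. Its jump density is bounded below on a disc, so it satisfies Doeblin's condition. Hence $\mathcal L\psi=f$ has a bounded solution whenever $f$ is bounded and $\rho(f)=0$.

The reversal $(y,z)\mapsto(y+z,-z)$ preserves $\mu$, so $\int z\,d\mu=0$. There is therefore a bounded periodic vector function $\chi$ such that

$$h=z+\chi(y+z)-\chi(y)\quad\text{satisfies}\quad\int\alpha h\,d\nu=0\quad\text{for every }y.\tag{8}$$

The reversal changes the sign of $h$. Together with (8), this makes $h$ orthogonal in $L^2(\mu)$ to every difference $f(y+z)-f(y)$. So $e\cdot\chi$ attains the minimum in (6), and

$$\int hz^{\mathsf T}d\mu=\int hh^{\mathsf T}d\mu=2TM\,I.$$

Define

$$Q(y)=\int\alpha\,hh^{\mathsf T}d\nu,\qquad B(y)=\frac1T\int\alpha\,1_{\Delta W>0}\,hz^{\mathsf T}d\nu .$$

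The reversal fixes $hz^{\mathsf T}$ and changes the sign of $\Delta W$, which is nonzero almost everywhere. Thus

$$\rho(Q)=2TM\,I,\qquad\rho(B)=M\,I.\tag{9}$$

*Step 2: the drift.* The corrected displacement $v_x=u_x+\chi(y_x)/k$ jumps by $h/k$ at rate $k^2\alpha^F\nu(dz)$, where $\alpha^F=\mathcal A(\Delta E/T)$. We have $\mathcal A'(s)=-\mathcal A(s)1_{s>0}$ and

$$|\mathcal A(s+\epsilon)-\mathcal A(s)-\mathcal A'(s)\epsilon|\le\epsilon^2/2+|\epsilon|\,1_{|s|\le|\epsilon|}.$$

We apply this with $s=S\Delta W/T$. By (3), $|\epsilon|\le c(1+|F_x|)|z|/k$.

The measure $|z|\,\nu(dz)$ is uniform on a disc. Under the uniform measure on the torus, $W$ is an average of two independent arcsine variables, so its density has only a logarithmic singularity. Hence the part of the disc where $|\Delta W|\le\delta$ has area at most $c\delta(1+\ln_+(1/\delta))$, uniformly in $y$. Using (8), the drift of $v_x$ is

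$$k\int(\alpha^F-\alpha)\,h\,d\nu=B(y_x)F_x+O\big((1+|F_x|^2)\,k^{-1}\ln k\big).\tag{10}$$

Since $\mathcal A$ is Lipschitz, the drift is also at most $c(1+|F_x|)$. The martingale part of $v_x$ has variance at most $c$ per unit time, and $K$ has finite range. Gronwall's inequality then bounds $\mathbb E|u_x(t)-u_x(0)|^2$ uniformly in $x$ and $k$. The same follows for $\mathbb E|F_x|^2$ and for the mean square bond length.

*Step 3: averaging.* Let the stage last for a time $t$. For $0\le t'\le t$ put $\xi'=e^{-M(t-t')K}\xi$ and $\Psi=e^{i(\xi',v(t'))}$. The semigroup preserves the conditions $\sum_x\xi_x=0$ and $\sum_x(1+|x|)|\xi_x|<\infty$, and we allow all such $\xi$. Also $\|\xi'\|_1\le c\|\xi\|_1$.

The time derivative of $\xi'$ contributes $-iM(\xi',F)+O(1/k)$ to the rate of change of the exponent. Expanding the jump terms to second order and using (10), we get

$$\frac{d\,\mathbb E\Psi}{dt'}=-TM\|\xi'\|_2^2\,\mathbb E\Psi+\sum_x\mathbb E\,\Psi\Big[i\xi'_x\cdot(B(y_x)-M)F_x-\tfrac12\xi'_x\cdot(Q(y_x)-2TM)\xi'_x\Big]+O\Big(\frac{\ln k}k\Big).\tag{11}$$

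Multiply by the integrating factor of the first term. By (9), each term of the sum then has the form $\mathbb E[f(y_x)J]$ with $\rho(f)=0$. Here $J$ is $\Psi$, or $\Psi$ times a component of $F_x$, multiplied by a smooth deterministic coefficient.

Solve $\mathcal L\psi=f$ and apply Dynkin's formula to $k^{-2}\psi(y_x)J$. The leading term is $f(y_x)J$. The others are small:

- Replacing $\alpha^F$ by $\alpha$ costs a factor $c(1+|F_x|)/k$.
- A move at $x'$ changes $\Psi$ by at most $c|\xi'_{x'}|/k$. It changes $F_x$ by at most $c/k$, and only if $x'$ is $x$ or a neighbour.
- The explicit time derivative and the endpoint terms carry the factor $k^{-2}$.

The coefficients and their time derivatives are summable in $x$. By the moment bounds of Step 2, the sum in (11) therefore integrates to $O(1/k)$. Replacing $v$ by $u$ costs another $O(1/k)$. This proves (7) for one stage. Iteration proves it at the start of the $T=0$ stage.

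*Step 4: zero temperature.* Return to the original time unit. The mean energy released by an attempt is $\mathcal D=\int(\Delta E)_-\,d\nu$, where the subscript denotes the negative part. By (3),

$$\mathcal D\ge S\,\mathcal D_0\big(y,F/(kS)\big)-3d_0^2/k^2,\qquad \mathcal D_0(y,b)=\int(\Delta W-b\cdot z)_-\,d\nu .$$

The function $\mathcal D_0$ is continuous, and it diverges as $|b|\to\infty$, uniformly in $y$. It vanishes only if $z=0$ minimizes $W(y+z)-b\cdot z$ on the disc. That requires $\cos y_+<0$ and $\cos y_-<0$, because a tilted cosine has no local minimum at a concave point or at an inflection.

By compactness there is $\kappa>0$ such that $\mathcal D_0\ge2\kappa$, *for every force*, outside the set $\{\cos y_+<-\kappa,\ \cos y_-<-\kappa\}$. Call the components of this set wells. For large $k$ we have $\mathcal D\ge\kappa S$ outside the wells.

By translation invariance, the mean energy per site decreases at the rate $\mathbb E\mathcal D$. It is at most $c$ at the start of the stage and never falls below $-S$. Hence

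$$\int_0^\infty\mathbb E\mathcal D\,dt\le c.\tag{12}$$

Let $N$ be the total number of attempts that particle $0$ makes while outside the wells. By (12), $\mathbb EN\le c/(\kappa S)$.

Distinct wells are more than $\pi$ apart in $y_+$ or in $y_-$, while a move changes $y_\pm$ by at most $\sqrt2d_0\le\pi$. No move therefore joins two wells, and each exit from a well is followed by an attempt counted in $N$. So the particle eventually stays in one well, and

$$\sup_t|u_0(t)-u_0(0)|\le c(N+1)/k.\tag{13}$$

The entire stage thus changes the left side of (7) by at most $c\|\xi\|_1/k$.

*Step 5: convergence.* Each move changes $\mathcal D$ by a bounded amount, so $\mathbb E\mathcal D$ is Lipschitz in time. By (12) it tends to zero.

Let $P_x=F_x-kS\nabla W(y_x)$ be the net force. Since $\Delta E\le-P_x\cdot z/k+c|z|^2$, smallness of $\mathcal D$ implies smallness of $P_x$. Hence $P_0\to0$ in probability, and by (13) also in mean.

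The wells are convex, and in them the Hessian of $W$ is at least $\kappa$. Let $\delta_x=|u_x(t)-u_x(t')|$. If particle $0$ is in the same well at both times, then

$$\kappa Sk^2\delta_0\le2\sum_{j=1}^6(\delta_0+\delta_{a_j})+|P_0(t)|+|P_0(t')|.$$

The probability of that event tends to one as $t,t'\to\infty$. Take expectations, using (13) on the complementary event. This gives $(\kappa Sk^2-24)\,\mathbb E\delta_0\le o(1)$, so the displacements are Cauchy in mean. The limit has $P=0$, and its energy has Hessian at least $\kappa Sk^2$. ∎

For a thermal start, set $T(s)=T_0$ for $s>\tau$. Then (7) says that

$$g_G(R)=e^{-\Phi(R)}+O(\ln k/k)\ \text{ uniformly in }R,\qquad C(q)=2\int_0^\infty T(s)\,e^{-2sK(q)}\,ds,\tag{14}$$

with $\Phi$ given by (4). Each mode is frozen at a weighted average of past temperatures, and longer waves remember earlier times.

As a check, a constant temperature gives $C=TK^{-1}$ and the exponent $\eta_1T\approx6.45\,T$, against $(6.6\pm0.1)T$ measured for the free lattice in [1]. A start from the ideal lattice has $T(s)=0$ for $s>\tau$. In that case $\Phi$ is bounded and translational order survives in the limit.

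Orientational order follows from the same spectrum. Theorem 2 below shows that, for $T_0>0$, $g_6(R)$ tends to $\overline{g_6}=|\mathbb Ee^{6i\theta_0}|^2$. By (7), the bond vector becomes Gaussian as $k\to\infty$, with mean $a_1$ and variance

$$\sigma^2=2\int_q(1-\cos q\cdot a_1)\operatorname{tr}C.$$

Since $1-\cos6\theta_0\le18\sin^2\theta_0\le18|u_{a_1}-u_0|^2$,

$$\lim_{k\to\infty}\overline{g_6}\ge1-36\sigma^2.\tag{15}$$

**Corollary.** *Take a thermal start with $T_0>0$.*

*(a) If no stage is hotter than $T_0$, then $e^{-\Phi(R)}\ge cR^{-\eta_1T_0}$.*

*(b) Let $0<\beta<2$, $T_*>0$ and $\epsilon>0$. There are a starting temperature and a finite decreasing schedule for which, at all large $k$, the frozen state has*

$$\sup_R|g_G(R)-e^{-\Phi_\beta(R)}|<\epsilon,\qquad\overline{g_6}>1-c_\beta T_*-\epsilon .$$

*Here $\Phi_\beta$ is (4) for $C=T_*\Gamma(1+\beta/2)\,2^{-\beta/2}K^{-1-\beta/2}$, and it grows as $R^\beta$. For $\beta=1$, with $\vartheta$ the angle between $G$ and $R$,*

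$$\frac{\Phi_1(R)}{R}\to\frac{8\pi^{3/2}T_*}{27\sqrt6}\Big[1+3\sqrt3-\frac{3\sqrt3-1}3\cos2\vartheta\Big].$$

*(c) Lower the temperature from $T_0$ to $0$ at the constant rate $L^{-2}$ per time $k^2$, in the limit of many short stages, with a fixed step $d\le\pi/\sqrt2$. If $L\to\infty$ and $\ln R/\ln L\to x\in(0,1)$, then $\sigma^2\to0$ and*

$$e^{-\Phi(R)}\to(1-x)^{\eta_1E_b/2},\qquad E_b=S\cos^2(d/\sqrt8).\tag{16}$$

*Proof.* (a) By (14), $C\le T_0K^{-1}$.

(b) The stated spectrum is (14) for $T(s)=T_*s^{\beta/2}$, and its $\sigma^2$ is finite because $\beta<2$. Approximate $T(s)$ from above by a staircase on a fine grid, and cap it at a large $T_0$. Since $M>0$, every such staircase is a schedule.

By dominated convergence, $\sigma^2$ and each $\Phi(R)$ converge. The approximations all exceed $\min(T(s),1)$, so their $e^{-\Phi(R)}$ are uniformly small at large $R$. Now apply (14) and (15). Rescaling $q$ in (4) gives the growth as $R^\beta$. For $\beta=1$ we use $\int_0^\infty(1-\cos qr)\,q^{-2}dq=\pi|r|/2$ and integrate over the angle.

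(c) We first show that $T\ln M\to-E_b$ as $T\to0$. Relative to $dy\,\nu(dz)$, the density of $\mu$ is

$$\exp\{-S[1+\max(W(y),W(y+z))+o(1)]/T\}.$$

For the upper bound, take $e=(1,1)/\sqrt2$ in (6), and choose $f$ so that $e\cdot y+f(y)=\sqrt2\pi\lfloor y_+/2\pi\rfloor$. Only jumps across a line $y_+\in2\pi\mathbb Z$ contribute. One end of such a jump has $y_+$ within $d/\sqrt2$ of the line, and there $W\ge-\sin^2(d/\sqrt8)$.

For the lower bound, take a closed chain of points that winds around the torus along $y_-=\pi$. Its steps can be chosen shorter than $d$, with $W\le-\sin^2(d/\sqrt8)+\epsilon$ at every point. Let the points vary independently in small discs. For every $f$, the sum of $e\cdot z+f(y+z)-f(y)$ around the chain is the same nonzero constant. The Cauchy–Schwarz inequality gives $M\ge c_\epsilon e^{-(E_b+c\epsilon)/T}$.

The mobility is continuous in $T$, so short stages give $s=L^2\int_0^{T(s)}M\,dT$. Consequently

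$$T(s)=\frac{(1+o(1))\,E_b}{\ln(L^2/s)}$$

uniformly for $1\le s\le L^{2x'}$, for any $x'<1$. Write

$$\Phi(R)=\int_0^\infty T(s)\,\Theta_R(s)\,ds,\qquad \Theta_R(s)=2\int_q(1-\cos q\cdot R)\,G\cdot e^{-2sK}G .$$

The small-$q$ form of $K$ gives $\Theta_R(s)\le c\min\{(1+s)^{-1},R^2s^{-2}\}$. It also gives $s\Theta_R(s)\to\eta_1/2$ for $1\ll s\ll R^2$. Substituting $s=L^{2\zeta}$, we find

$$\Phi(R)\to\frac{\eta_1E_b}2\int_0^x\frac{d\zeta}{1-\zeta},$$

which is (16). The corresponding kernel for $\sigma^2$ is at most $c(1+s)^{-2}$, so $\sigma^2\to0$. ∎

At the endpoint $\beta=2$ the spectrum in (b) is $\tfrac12T_*K^{-2}$. This is exactly the random-force spectrum of [3,4], with force variance $T_*/2$.

An additive error cannot determine the tail of $g_G$ at fixed $k$. We now find that tail directly.

**Theorem 2.** *Start from (5) with $T_0>0$ and $0\le\beta<1$, and let $g_0$ be the initial translational correlation. Let $S$ be arbitrary. Let $k>2|G|$ if $\beta=0$, and $k>4|G|$ otherwise.*

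*(i) After any run of finite duration, with any temperatures (including zero) and any steps, there is a constant $Z$ such that*

$$g_G(R)=\big(|Z|^2+o(1)\big)\,g_0(R)\qquad(R\to\infty).\tag{17}$$

*If all durations are multiplied by $\lambda>0$, then $Z\ne0$ except for at most finitely many $\lambda$ in each bounded interval.*

*(ii) After such a run, and also in the frozen state of Theorem 1, $g_G(R)\to0$ and $g_6(R)\to|\mathbb Ee^{6i\theta_0}|^2$.*

Since $2|G|\approx14.5$, the case $\beta=0$ includes both wavenumbers used in [1]. For $\beta>0$ the theorem gives true stretched exponential decay at fixed $k$. By (15), which applies to these starts as well, orientational order is then long-ranged when $k$ is large and all temperatures are low.

*Proof.* Constants may now depend on $k$ and on the run. Let $X=u_R-u_0$ in the initial state, and $\Phi_0=-\ln g_0$.

*Step 1: a Gaussian estimate.* Let $\tilde X$ be the conditional mean of $X$, given the initial differences $u_x-u_0$ for $|x|\le\ell$ and $u_x-u_R$ for $|x-R|\le\ell$. We claim that, for some $\gamma<1$,

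$$\mathbb E|\tilde X|^2\le c\,\ell^\gamma\qquad(1\le\ell\le R/10).\tag{18}$$

Fix a unit vector $e$ and put $\phi(x)=\mathbb E[u_x\,(e\cdot X)]$. Suppose that a finitely supported $\psi$ differs from $\phi$ by a constant on each of the two discs. Write $e\cdot\tilde X=(\xi,u^{in})$, where $\xi$ is supported on the discs and sums to zero on each. Then $\operatorname{Var}(e\cdot\tilde X)=(\xi,\phi)=(\xi,\psi)$. The Cauchy–Schwarz and Hölder inequalities give

$$\operatorname{Var}(e\cdot\tilde X)\le\int_q\hat\psi^*C_0^{-1}\hat\psi\le c\,\|\nabla\psi\|_2^{2-\beta}\,\|\nabla^2\psi\|_2^{\beta}.$$

The Fourier transform of the lattice gradient $\nabla\phi$ is at most $c|q|^{-1-\beta}$, uniformly in $R$. Hence $\|\nabla^2\phi\|_2\le c$. By the Hausdorff–Young inequality, $\|\nabla\phi\|_p\le c$ for every $p>2/(1-\beta)$. So the sum of $|\nabla\phi|^2$ over a disc of radius $3\ell$ is at most $c\ell^{2\beta+\epsilon}$, for any $\epsilon>0$.

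Near each disc, take $\psi$ to be $\phi$ minus its local mean, cut off smoothly between radii $\ell$ and $2\ell$. Poincaré's inequality gives $\|\nabla\psi\|_2^2\le c\ell^{2\beta+\epsilon}$ and $\|\nabla^2\psi\|_2\le c$. This proves (18) with $\gamma=(2\beta+\epsilon)(1-\beta/2)$, which is less than $1$ for small $\epsilon$.

*Step 2: locality.* We use the graphical construction of Harris [15]. Follow the clocks backward from site $0$, adding the neighbours of a site whenever its clock rings. Let $H$ record the rings met, with their trial moves and acceptance variables, and let $n$ be their number.

After $n$ rings the next one comes at rate at most $1+6n$. So $n$ is dominated by a linear birth process and has an exponential tail. Given $H$, the net displacement $w_0$ of particle $0$ is a function of $\omega$ and of the initial differences within distance $n$. Define $H'$, $n'$ and $w_R$ in the same way at $R$.

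Put $\ell_R=\Phi_0(R)^{1+\epsilon'}$. For small $\epsilon'>0$,

$$\ell_R=o(R),\qquad \ell_R^\gamma=o(\Phi_0),\qquad \mathbb P(n>\ell_R)=o(g_0).$$

We may therefore restrict to $n,n'\le\ell_R$. On this event the two histories use disjoint clocks and are independent.

*Step 3: the phase average.* Fix $H$ and $H'$. Expand $e^{iG\cdot w_0}$ in a Fourier series in its initial phase $\omega$, and $e^{iG\cdot w_R}$ in its initial phase $\omega+k(R+X)$. The coefficients $f_m$ and $f'_m$, $m\in\mathbb Z^2$, depend on the local differences. Parseval's identity gives $\sum_m|f_mf'_m|\le1$. After averaging over $\omega$, the contribution to $g_G(R)$ is

$$\sum_me^{ikm\cdot R}\;\mathbb E\big[\bar f_m\,f'_m\,e^{i(G+km)\cdot X}\big].\tag{19}$$

Condition on the differences within radii $n$ and $n'$, and let $\tilde X$ be the corresponding conditional mean. Then $X-\tilde X$ is an independent Gaussian. By (18), its covariance is $\operatorname{Cov}X-o(\Phi_0)$.

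For $\beta=0$, $\operatorname{Cov}X$ is a multiple of the identity up to $O(1)$, and $|G+km|\ge k-|G|>|G|$ for $m\ne0$. For $\beta>0$, the ratio of its eigenvalues is asymptotically at most $3^{3/2}<9$, and $|G+km|^2>9|G|^2$. In both cases the terms with $m\ne0$ sum to $o(g_0)$, uniformly in the histories.

The term $m=0$ equals

$$g_0(R)\;\mathbb E\Big[\bar f_0\,f'_0\,\exp\big(iG\cdot\tilde X+\tfrac12\operatorname{Var}(G\cdot\tilde X)\big)\Big].$$

By (18), the last expectation is at most $\exp[c(1+n+n')^\gamma]$ in modulus. This is integrable over the histories.

Let $R\to\infty$ with the histories fixed. The function $|q|^{-1-\beta}$ is integrable, so the Riemann–Lebesgue lemma shows that the two sets of differences become independent. It also shows that their covariances with $X$ tend to opposite limits. Thus $\tilde X$ tends to $Y-Y'$, where $Y$ is a fixed linear function of the differences near $0$, and $Y'$ is its analogue near $R$.

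These finite-dimensional Gaussian laws are nondegenerate, so they converge in total variation. The expectation therefore tends to $\overline{Z(H)}\,Z(H')$, where

$$Z(H)=\mathbb E\big[f_0\exp\big(-iG\cdot Y+\tfrac12\operatorname{Var}(G\cdot Y)\big)\big],\qquad|Z(H)|\le e^{cn^\gamma}.$$

Dominated convergence gives (17), with $Z=\mathbb EZ(H)$.

*Step 4: the amplitude.* Multiplying the durations by $\lambda$ amounts to running the clocks at rate $\lambda$ over the original time $t$. This leaves $Z(H)$ unchanged. The law of $H$ at rate $\lambda$ has density $(\lambda/\lambda_0)^ne^{-(\lambda-\lambda_0)\Lambda}$ relative to its law at rate $\lambda_0$. Here $\Lambda\le t(1+6n)$ is the time integral of the number of sites being followed.

Because $n$ has an exponential tail, $Z$ is analytic in a complex neighbourhood of every $\lambda_0>0$. As $\lambda\to0$, the history is empty with probability tending to one, and $Z\to1$. So the zeros of $Z$ have no accumulation point in $[0,\infty)$. This proves (i).

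*Step 5: part (ii).* By Theorem 1, $g_G$ converges to its frozen value uniformly in $R$. At each finite time it tends to zero at large $R$, so it does so in the frozen state.

At finite or infinite time, $e^{6i\theta_0}$ is a bounded function of $\omega$, the initial differences and the clocks. Approximate it in mean square by a bounded function $f$ that involves only finitely many sites. Step 3 with $G=0$ shows that the correlation of $f$ with its translate tends to $|\mathbb Ef|^2$. Letting the approximation improve completes the proof. ∎

Part (i) also holds for a stationary random background with a finite range of dependence, without any condition on $k$. Outside an event of probability $o(g_0)$, the two histories probe independent parts of such a background. Averaging over it leaves only a term of the type $m=0$ in (19).

Some questions remain open. We have not evaluated the constant in (7), so we make no claim about its numerical accuracy at $k=40$. The sharp asymptotics (17) assumes a Gaussian start and a finite run. After infinite relaxation at fixed $k$ we have proved (7) and the limits in Theorem 2(ii), but not (17).

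The results give the following picture. Heat creates the positional disorder, and the background stores it by driving the mobility to zero. Short waves freeze late and cold, while long waves retain the starting temperature. On a logarithmic plot the correlation therefore bends downward, as in (16), and over a limited range it can resemble a stretched exponential. At larger distances it returns to a power law.

A clean background can thus hold a hexatic glass, as proposed in [1]. For large $k$, however, decay faster than $R^{-\eta}$ from a thermal start requires the lattice to have been hotter than $\eta/\eta_1$. A real triangular solid melts by the time its exponent reaches $1/3$ [2]. This suggests that where faster decay is observed, it is due to dislocations or quenched disorder.
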